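\documentclass[11pt]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\artanh}{artanh}

\title{Dirichlet improvability in $L_p$-norms: a computer-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moshchevitin and Shulga described, by patterns of partial quotients, the numbers for which
Dirichlet's theorem in the $L_p$-norm cannot be improved. Their proof rests on the
computer-assisted solution of Minkowski's conjecture on the critical lattices of
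$|x|^p+|y|^p\le1$. We give an elementary proof of their theorem for all $p\in[1,\infty)$ which
does not assume that conjecture and needs no computer. Lattice hexagons inscribed in the unit
circle are parametrized by two numbers, which are also the limits of the continued fractions
read to the left and to the right of a partial quotient $1$. In these coordinates we show that
for $p\ne1,2$ the area has no local minimum at a non-symmetric hexagon. This proves Minkowski's
conjecture, and all the patterns follow from a single criterion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical background}
By Dirichlet's theorem, for every real $\alpha$ and every $T\ge1$ some integer $q\in[1,T]$
brings $q\alpha$ within $1/T$ of an integer. One calls $\alpha$ \emph{Dirichlet improvable}
when, for all large $T$, the bound $1/T$ may be lowered to $c/T$ with a fixed $c<1$. The
following description is due to Davenport and Schmidt \cite{DS}.

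\medskip
{\bf Theorem A.} {\it An irrational number fails to be Dirichlet improvable exactly when its
partial quotients are unbounded.}

\subsection{Dirichlet improvability and critical lattices}
Andersen and Duke \cite{AD} and Kleinbock and Rao \cite{KR} studied the same property for other
norms. Let $1\le p<\infty$ and $\mathcal B_p=\{|x|^p+|y|^p\le1\}$. A lattice is
\emph{admissible} if it meets the interior of $\mathcal B_p$ only at the origin. The least
determinant of an admissible lattice is denoted by $\Delta_p$, and the admissible lattices which
attain it are \emph{critical}. Put
\[
\Lambda_\alpha(T)=\{(q/T,\;T(m-q\alpha)):\ q,m\in\mathbb Z\},
\]
and let $\lambda_1$ be the $L_p$-length of a shortest non-zero vector. Always
$\lambda_1(\Lambda_\alpha(T))\le\Delta_p^{-1/2}$. We write $\alpha\in\DI_p^c$, and call $\alpha$
\emph{$p$-Dirichlet non-improvable}, if
\[
\limsup_{T\to\infty}\lambda_1(\Lambda_\alpha(T))=\Delta_p^{-1/2}.
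\]
For rational $\alpha$ the left side is zero, so from now on $\alpha$ is irrational.

Moshchevitin and Shulga \cite{MS} found the analogue of Theorem A for every $p$; it is
Theorem~\ref{thm:main} below. They take the list of critical lattices as known and examine the
best approximations near each type of lattice in turn. Most of the difficulty lies in the list.
It was conjectured by Minkowski \cite{Mi} and amended by Davis \cite{D}. Partial results are due
to Mordell \cite{Mo}, Cohn \cite{Co} and Watson \cite{W}, and Malyshev and Voronetsky \cite{MV}
settled $p\ge6$ by hand. A series of computer-assisted papers, ending with Glazunov, Golovanov
and Malyshev \cite{GGM}, treated the remaining $p$. The appendix of \cite{MS} reports errors in
those computations and repeats the verification with fifteen interval arithmetic programs.

We prove both the list and the theorem directly. Apart from calculus and basic properties of
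continued fractions, we use only the textbook facts stated in Section~\ref{sec:aux}. The
derivative of the determinant along the family of inscribed hexagons is given by the short
formula \eqref{eq:der}. Its sign is found in a paragraph for $1<p<2$ and in half a page for
$p\ge3$. For $2<p<3$ the sign can change, and we use binomial series to show that every
stationary point is a maximum. The neighbourhoods of $p=1$ and $p=2$, which are the hardest part
of the machine verification, need no separate treatment.

Several ideas are borrowed. Differentiating the determinant along the family of hexagons is the
approach of Cohn and Malyshev; see the survey \cite{G}. The compactness argument in
Proposition~\ref{prop:crit} is the one used in \cite{KR,MS}. Pairs of forward and backward
continued fractions are the usual coordinates for the natural extension of the Gauss map, as in
\cite{AD}, and for $p=1$ our expression $1+s+t$ appears in Moshchevitin's work \cite{M}.

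\subsection{Structure of the paper}
Section~\ref{sec:aux} collects the classical facts and introduces the coordinates. The results
are formulated in Section~\ref{sec:main}. In Section~\ref{sec:cf} we deduce
Theorem~\ref{thm:main} from the list of critical lattices, which is Theorem~\ref{thm:list}. The
list is proved in Section~\ref{sec:list}, except for two lemmas on the range $2<p<3$, to which
Sections~\ref{sec:middle} and~\ref{sec:ends} are devoted.

\section{Auxiliary facts}\label{sec:aux}

\subsection{Continued fractions}\label{sec:auxcf}
For $\alpha=[a_0;a_1,a_2,\ldots]$ with convergents $m_\nu/q_\nu$, put
\[
\bz_\nu=(q_\nu,\,m_\nu-q_\nu\alpha),\qquad
l_\nu=[0;a_{\nu-1},\ldots,a_1]=\frac{q_{\nu-2}}{q_{\nu-1}},\qquad
r_\nu=[0;a_{\nu+1},a_{\nu+2},\ldots].
\]
The ratio of the second coordinates of $\bz_{\nu-2}$ and $\bz_{\nu-1}$ is $-(a_\nu+r_\nu)$. We
need \cite[Theorem 172]{HW}.

\medskip
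{\bf Theorem B.} {\it Let $\alpha=(m'\omega+m)/(q'\omega+q)$, where $\omega>1$ and the integers
$m,m',q,q'$ satisfy $q'>q>0$ and $m'q-mq'=\pm1$. Then $m/q$ and $m'/q'$ are consecutive
convergents to $\alpha$.}
\medskip

Limits of continued fractions are read off as follows. Take a sequence of fractions
$[0;d_1,d_2,\ldots]$ whose lengths are infinite or tend to infinity. Along a subsequence, each
$d_i$ is eventually constant or tends to infinity. The limit of this subsequence is the fraction
formed by the constant terms which precede the first unbounded one, or by all the terms if none
is unbounded. A \emph{word} of a rational $s\in[0,1]$ is a string $\mathcal W$ of positive
integers with $s=[0;\mathcal W]$. The only word of $0$ is empty, the only word of $1$ is $1$, and
every other $s$ has two words, $d_1,\ldots,d_k$ and $d_1,\ldots,d_k-1,1$, where $d_k\ge2$.

\subsection{Parametrization of inscribed hexagons}\label{sec:hex}
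The function $\lambda_1$ is continuous on the space of lattices of determinant one, and by
Mahler's theorem the sets $\{\lambda_1\ge c\}$, $c>0$, are compact \cite[Chapter V]{Ca}. The next
statement is Minkowski's; see \cite[Chapter V, Theorem XI]{Ca}.

\medskip
{\bf Theorem C.} {\it Every critical lattice of a symmetric convex plane body has a basis
$\bu,\bv$ with $\bu,\bv,\bu+\bv$ on the boundary. Every lattice with such a basis is admissible.}
\medskip

Order the three boundary vectors $\bu,\bv,-\bu-\bv$ of $\mathcal B_p$ by increasing $|x|$; then
$|y|$ decreases. Among three reals with zero sum, the two of smaller modulus do not have opposite
signs. So after renaming the vectors and reflecting in the axes we have
\begin{equation}\label{eq:basis}
\bu=(sX,(1+t)Y),\qquad \bv=(X,-Y),\qquad \bu+\bv=((1+s)X,tY)
\end{equation}
with $X,Y>0$ and $s,t\in[0,1]$. Put $\lambda=X^p$, $\mu=Y^p$, $A(s)=1-s^p$ and
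$B(s)=(1+s)^p-1$. The vectors \eqref{eq:basis} lie on the boundary if and only if
\begin{equation}\label{eq:hex}
\lambda+\mu=1,\qquad \lambda A(s)=\mu B(t),\qquad \lambda B(s)=\mu A(t).
\end{equation}
This system is solvable exactly when
\begin{equation}\label{eq:arc}
A(s)A(t)=B(s)B(t),
\end{equation}
and then $\lambda/\mu=(A+B)(t)/(A+B)(s)$. Since $B/A$ increases from $0$ to $\infty$, equation
\eqref{eq:arc} defines a decreasing arc from $(0,1)$ to $(1,0)$. It crosses the diagonal at
$(\varsigma_p,\varsigma_p)$, where
\[
\varsigma_p^{\,p}+(1+\varsigma_p)^p=2 .
\]
The determinant of the basis \eqref{eq:basis} is
\[
D=(\lambda\mu)^{1/p}(1+s+t).
\]
It is symmetric in $s,t$. At the ends of the arc it equals $\Delta_p^{(0)}=(1-2^{-p})^{1/p}$, and
on the diagonal it equals $\Delta_p^{(1)}=4^{-1/p}(1+2\varsigma_p)$. Let $\mathfrak C_p$ be the
set of points of the arc where $D$ is least. By Theorem C, the critical lattices are the lattices
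\eqref{eq:basis} with $(s,t)\in\mathfrak C_p$ and their reflections in the axes.

\section{Main results}\label{sec:main}

Davis's constant $p_0=2.57\ldots$ is the root $p>2$ of $\Delta_p^{(0)}=\Delta_p^{(1)}$. Its
existence and uniqueness are proved below.

We say that a pattern $x,\mathcal W,y$ \emph{occurs} in $\alpha$ if the fixed string $\mathcal W$
appears among the partial quotients between neighbours $x,y$ with $\min(x,y)$ arbitrarily large.
For rational $s,t\in(0,1)$, let $\mathfrak P(s,t)$ consist of the four patterns
\[
x,\ \overleftarrow{\mathcal W},\ 1,\ \mathcal W',\ y,
\]
where $\mathcal W$ is a word of $s$, $\mathcal W'$ is a word of $t$, and the arrow reverses the
order.

\begin{theorem}[Moshchevitin and Shulga]\label{thm:main}
In each of the following cases, the stated condition is necessary and sufficient for
$\alpha\in\DI_p^c$.

\smallskip
{\rm({\bf a})} For $2<p<p_0$: there occurs one of the patterns
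\begin{equation}\label{eq:short}
x,1,1,y\qquad\text{and}\qquad x,2,y .
\end{equation}

{\rm({\bf b1})} For $p\in(1,2)\cup(p_0,\infty)$ with $\varsigma_p$ rational: there occurs a
pattern from $\mathfrak P(\varsigma_p,\varsigma_p)$.

\smallskip
{\rm({\bf b2})} For $p\in(1,2)\cup(p_0,\infty)$ with $\varsigma_p=[0;s_1,s_2,\ldots]$ irrational:
the expansion of $\alpha$ contains $s_\nu,\ldots,s_1,1,s_1,\ldots,s_\nu$ for arbitrarily large
$\nu$.

\smallskip
{\rm({\bf c})} For $p=1$: one of the patterns \eqref{eq:short} occurs; or for some sequence of
positive integers $b_i$ the expansion contains, for arbitrarily large $\nu$, the string
\[
b_\nu,\ldots,b_2,b_1,1,1,b_1+1,b_2,\ldots,b_\nu
\]
or its reverse; or for some $s=[0;1,b_1,\ldots,b_\nu]$ and $t=[0;b_1+1,b_2,\ldots,b_\nu]$ there
occurs one of the eight patterns in $\mathfrak P(s,t)$ and $\mathfrak P(t,s)$.

\smallskip
{\rm({\bf d})} For $p=2$: one of the patterns \eqref{eq:short} occurs; or for some positive
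irrationals $\beta^*=[b_0^*;b_1^*,\ldots]$ and $\beta=[b_0;b_1,\ldots]$ with $\beta\beta^*=3$ the
expansion contains, for arbitrarily large $\nu$, the string
\[
b_\nu^*,\ldots,b_1^*,b_0^*+1,1,b_0+1,b_1,\ldots,b_\nu
\]
or its reverse; or for some positive rationals with $\beta\beta^*=3$ there occurs one of the
eight patterns in $\mathfrak P(s,t)$ and $\mathfrak P(t,s)$, where $s=1/(1+\beta^*)$ and
$t=1/(1+\beta)$.

\smallskip
{\rm({\bf e})} For $p=p_0$: the condition of {\rm({\bf a})} holds, or that of {\rm({\bf b1})} or
{\rm({\bf b2})}, according as $\varsigma_{p_0}$ is rational or not.
\end{theorem}

\begin{remark}
For $s=t=1/2$, part ({\bf c}) includes $x,2,1,2,y$. In the list of \cite{MS} this pattern arises
for $\nu=b_1=1$, when the string $1,0,1$ is read as $2$.
\end{remark}

For $p\ne1,2$ the next theorem is Minkowski's conjecture in the form given to it by Davis.

\begin{theorem}\label{thm:list}
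The sets $\mathfrak C_1$ and $\mathfrak C_2$ are the whole arcs $s+t=1$ and $(1-s)(1-t)=3st$.
Further,
\[
\mathfrak C_p=\{(0,1),(1,0)\}\ \text{ for }2<p<p_0,\qquad
\mathfrak C_p=\{(\varsigma_p,\varsigma_p)\}\ \text{ for }p\in(1,2)\cup(p_0,\infty),
\]
and $\mathfrak C_{p_0}$ consists of all three of these points.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:cf}

Call a basis $\bu=(u_1,u_2)$, $\bv=(v_1,v_2)$ \emph{split} if $u_1,v_1>0$ and $-u_2/v_2\ge1$. Its
\emph{shape} is $(u_1/v_1,\,-u_2/v_2-1)$. Positive diagonal maps preserve shapes. For $s>0$ the
basis \eqref{eq:basis} is split and has shape $(s,t)$.

\begin{proposition}\label{prop:crit}
We have $\alpha\in\DI_p^c$ if and only if some sequence of points
\begin{equation}\label{eq:points}
(i+l_\nu,\ j+r_\nu),\qquad i,j\in\mathbb Z_{\ge0},\quad i+j=a_\nu-1,
\end{equation}
with $\nu\to\infty$ converges to a point $(s,t)\in\mathfrak C_p$ with $s>0$.
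\end{proposition}

\begin{proof}
For $i\ge0$ the basis $\bz_{\nu-2}+i\bz_{\nu-1},\ \bz_{\nu-1}$ of $\Lambda_\alpha(1)$ is split
exactly when $i<a_\nu$, and its shape is \eqref{eq:points}. Every split basis of
$\Lambda_\alpha(1)$ with $v_1>1$ has this form. Indeed, subtracting a non-negative multiple of
$\bv$ from $\bu$ gives a split basis with $u_1<v_1$, to which Theorem B applies with the
irrational number $\omega=-u_2/v_2$.

Let $\alpha\in\DI_p^c$. By compactness, $\Delta_p^{1/2}\Lambda_\alpha(T)$ converges to a critical
lattice along some sequence $T\to\infty$. This lattice has a split basis whose shape $(s,t)$ lies
in $\mathfrak C_p$ and has $s>0$: if \eqref{eq:basis} has parameters $(0,1)$, use $\bu+\bv,\bv$,
of shape $(1,0)$. The approximating lattices have bases converging to this one. They are
eventually split, after a possible exchange of the two vectors when $(s,t)=(1,0)$, and their
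shapes tend to $(s,t)$. These shapes are points \eqref{eq:points}, and $\nu\to\infty$ because
$q_{\nu-1}/T$ has a positive limit.

Conversely, let the points \eqref{eq:points} tend to $(s,t)\in\mathfrak C_p$. Take $X,Y$ from
\eqref{eq:basis} and put $T=\Delta_p^{1/2}q_{\nu-1}/X$. The corresponding bases of
$\Delta_p^{1/2}\Lambda_\alpha(T)$ have $v_1=X$ and determinant $\Delta_p=XY(1+s+t)$, so
$|v_2|\to Y$. Up to a reflection they converge to \eqref{eq:basis}, and
$\lambda_1(\Lambda_\alpha(T))\to\Delta_p^{-1/2}$.
\end{proof}

We now read off the limits as in Subsection~\ref{sec:auxcf}. The limit $(1,0)$ means that $j=0$
and $r_\nu\to0$, and that along a subsequence either $i=0$, $l_\nu\to1$, or $i=1$, $l_\nu\to0$.
These are the two patterns \eqref{eq:short}. A limit $(s,t)\in(0,1)^2$ means that $a_\nu=1$,
$l_\nu\to s$ and $r_\nu\to t$. For rational $s,t$ this says that a pattern from
$\mathfrak P(s,t)$ occurs. For irrational $s=[0;s_1,\ldots]$ and $t=[0;t_1,\ldots]$ it says that
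the expansion contains $s_k,\ldots,s_1,1,t_1,\ldots,t_k$ for all $k$.

Theorem~\ref{thm:list} now gives ({\bf a}), ({\bf b1}), ({\bf b2}) and ({\bf e}). Up to order,
the points of $\mathfrak C_1\cap(0,1)^2$ are the pairs $[0;1,b_1,b_2,\ldots]$,
$[0;b_1+1,b_2,\ldots]$, finite or infinite; this gives ({\bf c}). The points of
$\mathfrak C_2\cap(0,1)^2$ are the pairs $1/(1+\beta^*)=[0;b_0^*+1,b_1^*,\ldots]$,
$1/(1+\beta)=[0;b_0+1,b_1,\ldots]$ with $\beta\beta^*=3$; this gives ({\bf d}). \qed

\section{Proof of Theorem \ref{thm:list}}\label{sec:list}

Continued fractions do not appear again, and we reuse their letters.

For $p=1$ equation \eqref{eq:arc} becomes $s+t=1$, and $D=1/2$. For $p=2$ it becomes
$s+t+2st=1$; the hexagons are regular, and $D=\sqrt3/2$. From now on $p\ne1,2$, and we put
\[
n=p-1,\qquad \eps=p-2,\qquad \tau=\lambda-\mu,\qquad E=1-\tau^2=4\lambda\mu .
\]
By symmetry it suffices to study the half-arc $0<s<t<1$. The function $A+B$ increases, so $\tau$
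increases along the half-arc, starting from $0$ at the diagonal. By the implicit function
theorem applied to \eqref{eq:hex}, $s$ and $t$ are smooth functions of $\tau$.

\subsection{The derivative of the determinant}
Put $L=1+s+t$, $d=t-s$, and
\[
a=\frac{1+d}L,\qquad b=\frac{1-d}L,\qquad S=a+b=\frac2L,\qquad \Pi=ab,\qquad
k=\frac{2\tau}{a-b}.
\]
Then $0<b<a<1$ and $D=2(E/4)^{1/p}/S$. Let $P,M$ be the even and odd parts of $(1+x)^p$, and
$K,N$ those of $(1+x)^n$. Equations \eqref{eq:hex} become
\begin{equation}\label{eq:phi}
\phi(a)=\phi(-b)=S^p,\qquad\text{where }\ \phi(x)=\mu(1+x)^p+\lambda(1-x)^p=P(x)-\tau M(x).
\end{equation}
In particular,
\begin{equation}\label{eq:k}
k=\frac{2\mathcal P}{\mathcal M},\qquad\text{where }\
\mathcal P=\frac{P(a)-P(b)}{a^2-b^2},\quad \mathcal M=\frac{M(a)+M(b)}{a+b}.
\end{equation}
For $p<2$ the power mean inequality gives $S^2\le1-2\tau a+a^2$ and $S^2\le1+2\tau b+b^2$, and for
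$p>2$ it gives the opposite inequalities. Averaging with weights $b/S$ and $a/S$, we get
\begin{equation}\label{eq:mean}
S^2\le1+\Pi\quad(p<2),\qquad\qquad S^2\ge1+\Pi\quad(p>2).
\end{equation}

Write $\hat x=N(x)/K(x)=\tanh(n\artanh x)$, $\psi(x)=\hat x-x$, and
\[
U=a-\tau,\qquad V=b+\tau,\qquad \hat U=\hat a-\tau,\qquad \hat V=\hat b+\tau .
\]
Since $P=K+xN$ and $M=N+xK$, we have
\[
\phi(a)=K(a)(E+U\hat U),\qquad M(a)=K(a)(U+\hat U+2\tau),\qquad \phi_x(a)=pK(a)\hat U,
\]
and similarly at $-b$. Strict convexity of $\phi$ shows that $\hat U,\hat V>0$. Let a dot denote
$pE\,d/d\tau$, and put $\xi=\dot D/D$, so that $\dot S=-(2\tau+\xi)S$. Differentiation of
\eqref{eq:phi} gives
\begin{equation}\label{eq:dots}
\dot a=E\Bigl(1+\frac U{\hat U}\Bigr)-2\tau U-\Bigl(\frac E{\hat U}+U\Bigr)\xi,\qquad
\dot b=-E\Bigl(1+\frac V{\hat V}\Bigr)-2\tau V-\Bigl(\frac E{\hat V}+V\Bigr)\xi .
\end{equation}
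Adding these equalities, we obtain
\begin{equation}\label{eq:der}
\frac{\dot D}D=\frac{U\hat V-V\hat U}{\hat U+\hat V}=\frac{U\psi(b)-V\psi(a)}{\hat a+\hat b}.
\end{equation}

For $p>2$ we rewrite the numerator. The addition formula for $\tanh$ gives
\[
\psi(x)=\frac{\eps x(1-x^2)}{F(x^2)},\qquad\text{where }\
F(x^2)=\eps x^2+\eps x\coth(\eps\artanh x)>0 .
\]
Let $F_0+F_1z$ be the linear function which agrees with $F(z)$ at $z=a^2$ and $z=b^2$. Writing it
as $F_0(1-z)+(F_0+F_1)z$, we find
\begin{equation}\label{eq:sign}
U\psi(b)-V\psi(a)=\frac{\eps\tau S\Pi}{F(a^2)F(b^2)}\bigl((F_0+F_1)Z-F_0W\bigr),
\end{equation}
where
\[
Z=\frac2k-1+\Pi,\qquad W=\frac{(1-a^2)(1-b^2)}\Pi .
\]

\subsection{Case $1<p<2$}
Here $P$ has positive coefficients at all even powers and $0<M(x)\le px$ on $(0,1)$, so
\eqref{eq:k} gives $k\ge n$. In the identity
\[
-\psi(x)=x(1-x^2)^n\cdot\frac{(1+x)^{1-n}-(1-x)^{1-n}}{2x}\cdot\frac1{K(x)}
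\]
the last two factors are positive and increasing, by the binomial series. Also \eqref{eq:mean}
says that $a(1-a^2)\ge b(1-b^2)$. Using the convexity of $\artanh$ on $(0,1)$, we get
\[
\frac{\psi(a)}{\psi(b)}>\Bigl(\frac ab\Bigr)^{1-n}=\Bigl(\frac{1+d}{1-d}\Bigr)^{1-n}
\ge\frac{1+(1-n)d}{1-(1-n)d}\ge\frac{1+(1-k)d}{1-(1-k)d}=\frac UV .
\]
As $\psi<0$, formula \eqref{eq:der} gives $\dot D>0$. So $D$ is least on the diagonal only.

\subsection{Case $p\ge3$}
We first show that
\begin{equation}\label{eq:big}
\mu t(1-t)-\lambda s(1-s)>0 .
\end{equation}
Let square brackets denote divided differences of $x^p$, so that $A(s)=(1-s)[1,s]$ and
$B(s)=s[1,1+s]$. By \eqref{eq:hex}, both $t[1,1+s]-(1-s)[1,t]$ and $(1-t)[1,s]-s[1,1+t]$ have the
sign of the left side of \eqref{eq:big}. Their sum, divided by $t-s$, is
\begin{equation}\label{eq:dd}
(1-s)(1-t)\,[1,1,s,t]-st\,[1,1,1+s,1+t].
\end{equation}
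A third divided difference is one sixth of the mean of the third derivative over a simplex (the
Hermite--Genocchi formula). Thus
\[
[1,1,1+x_1,1+x_2]=\binom p3\int_0^1\!\!\int_0^1
\bigl(1+\theta_1x_1+(1-\theta_1)\theta_2x_2\bigr)^{p-3}\,du_1\,du_2,
\]
where $\theta_1=1-(1-u_1)^{1/3}\le u_1$ and $\theta_2=1-(1-u_2)^{1/2}\le u_2$. If $x_1,x_2>-1$
have the same sign, the base of the power lies between $1$ and $(1+u_1x_1)(1+u_2x_2)$. Replace it
by this product, and the exponent by $p-1$. We obtain
\[
[1,1,1+s,1+t]<\binom p3\frac{B(s)B(t)}{p^2st},\qquad
[1,1,s,t]>\binom p3\frac{A(s)A(t)}{p^2(1-s)(1-t)} .
\]
By \eqref{eq:arc}, the expression \eqref{eq:dd} is positive, and \eqref{eq:big} follows.

Inequality \eqref{eq:big} means that $0<\tau<d(2-L)/(s+t-s^2-t^2)$. Therefore
\[
Z>\frac{2(s+t-s^2-t^2)}{L(2-L)}-1+\Pi=\frac{8st}{L^2(2-L)}
>\frac{8st\,(L+st)}{L^2\bigl(L(2-L)+4st\bigr)}=\frac W2 .
\]
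Since $\eps\ge1$, the function $\tanh u/\tanh\eps u$ is non-decreasing and at most $1$ for $u>0$.
Hence $F(z)/(1+z)$ is non-decreasing, which gives $F_1\ge F_0$ and $F_0+F_1>0$. So
\eqref{eq:sign} is positive, and again $D$ is least on the diagonal only.

\subsection{Case $2<p<3$}
We use two lemmas, proved in the next two sections.

\begin{lemma}\label{lem:middle}
On the half-arc $0<s<t<1$ we have $\dot D<0$ if $0<\eps\le0.3$, and $\dot D>0$ if $3/4<\eps<1$.
If $0<\eps\le3/4$, then $\ddot D<0$ wherever $\dot D=0$.
\end{lemma}

\begin{lemma}\label{lem:ends}
For $0.3\le\eps\le3/4$ the difference $\Delta_p^{(0)}-\Delta_p^{(1)}$ has the sign of a strictly
increasing function of $\eps$.
\end{lemma}

By Lemma~\ref{lem:middle}, the minimum of $D$ is attained only on the diagonal or at the ends of
the arc. The same lemma shows that $\Delta_p^{(0)}-\Delta_p^{(1)}$ is negative for $\eps\le0.3$
and positive for $\eps>3/4$. By continuity and Lemma~\ref{lem:ends}, it has exactly one zero $p_0$,
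where it changes sign. This proves Theorem~\ref{thm:list}. \qed

\section{Proof of Lemma \ref{lem:middle}}\label{sec:middle}

Here $0<\eps<1$ and $\beps=1-\eps$. Put $Q=a^2+b^2$, $y=(a-b)^2$ and $\delta=k-1$, and define
$\gamma,c,\zeta,\vt$ by
\[
Q=1-\gamma\Pi,\qquad c=2-\gamma=k-\Pi\zeta,\qquad W=(1+\vt)Z .
\]
We shall see that $k<2$, so $Z>0$. By \eqref{eq:sign}, $\dot D$ has the sign of
\[
\Phi=F_1-\vt F_0 .
\]
The plan is to show that, at a zero of $\Phi$, the ratio $F_1/F_0$ does not increase while $\vt$
increases. The definitions give $S^2=1+c\Pi$, $1-y=(2+\gamma)\Pi$, $W=\gamma+\Pi$,
$E=1-k^2y/4$, and
\begin{equation}\label{eq:theta}
(1-\delta+k\Pi)\vt=k(1+\gamma)-2=\delta(1-\delta)+k\Pi\zeta .
\end{equation}

\subsection{Estimates along the half-arc}
With $C_j=\bigl|\binom pj\bigr|$ we have
\[
P(x)=1+C_2x^2-\sum_{j\ge2}C_{2j}x^{2j},\qquad M(x)=px+\sum_{j\ge1}C_{2j+1}x^{2j+1}.
\]
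Let $G(z)=(1-Qz+\Pi^2z^2)^{-1}=\sum h_jz^j$ and $G(z)^2=\sum H_jz^j$; coefficients with negative
index are zero. Then
\[
h_j=\frac{a^{2j+2}-b^{2j+2}}{a^2-b^2},\qquad
e_j:=\frac{a^{2j+1}+b^{2j+1}}{a+b}=h_j-\Pi h_{j-1},
\]
and for $j\ge1$ we have $0<e_j\le h_j\le Q^j$ and $2h_j\le H_j\le(j+1)Q^j$. Finally, the number
$k_0=2-2^{-\eps}$ satisfies
\begin{equation}\label{eq:k0}
k_0\ge1+\tfrac12\eps,\qquad k_0^2\ge1+\tfrac54\eps,\qquad (k_0-1)/\eps\ge0.68-0.19\eps .
\end{equation}
The first two functions are concave and lie above their chords. The third is convex and lies
above its tangent at $\eps=1/2$.

\begin{lemma}\label{lem:est}
Put $v=(4+(5+3\eps)y)/36$. At every point of the half-arc,
\begin{itemize}
\item[(i)] $\beps\le\gamma\le1$, \ $(1-y)/3\le\Pi\le1/(3-\eps)$, \ and \ $2/3\le Q<1$;
\item[(ii)] $k_0\le k\le n/(1+\eps v)\le9n/(9+\eps)\le1.8$, \ and \
$\delta^2\le(0.8-0.16\eps)\eps^2E$;
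\item[(iii)] $-(0.11-0.08\eps)\eps\le\zeta\le1/4$;
\item[(iv)] $0<\vt\le1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In $S^p=(b\phi(a)+a\phi(-b))/S$ the linear terms of $\phi$ cancel, and those of degree above
two contribute negatively. So $1+\frac p2c\Pi\le S^p\le1+C_2\Pi$, that is, $c\le n$. By
\eqref{eq:mean}, $c\ge1$. The bounds for $\Pi$ and for $Q=y+2\Pi=1-\gamma\Pi$ follow.

(ii) As $h_j,e_j\le1$, we have $\mathcal P\ge P(1)-1=2^n-1$ and $\mathcal M\le M(1)=2^n$, whence
$k\ge k_0$. On the other hand $\mathcal P\le C_2-C_4Q$ and $\mathcal M\ge p+C_3e_1$, where
$e_1=y+\Pi$. Hence, by (i),
\begin{equation}\label{eq:nk}
\frac nk\ge1+\frac\eps{12}(2ne_1+\beps Q)\ge1+\eps v .
\end{equation}
Put $R=64/(9+\eps)^2\le0.8-0.16\eps$. It suffices to prove $\delta^2\le R\eps^2E$ for
$k=n/(1+\eps v)$, when it reads
\[
R\bigl((1+\eps v)^2-n^2y/4\bigr)-(1-v)^2\ge0 .
\]
The left side is concave in $y$ and vanishes at $y=0$. At $y=1$ it is positive, because
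$64(108-3\eps^2+6\eps^3+\eps^4)>(81-\eps^2)^2$.

(iii) Divide the two equations \eqref{eq:phi} by $a^2$ and $b^2$ and subtract. This gives
\[
\frac{S^p-1}{\Pi^2}-\frac{pk}{2\Pi}=\frac p2\,\Sigma,\qquad\text{where }\
\Sigma=\frac2p\sum_{j\ge2}C_{2j}h_{j-2}+\frac kp\sum_{j\ge1}C_{2j+1}e_{j-1}.
\]
By Taylor's formula for $S^p=(1+c\Pi)^{p/2}$, this is the same as
\[
\zeta=\chi c^2-\Sigma,\qquad\text{where }\
\chi=\frac\eps2\int_0^1\frac{(1-u)\,du}{(1+uc\Pi)^{1-\eps/2}} .
\]
By (i), $(2-\eps)c\Pi\le1$. So the denominator lies between $1$ and $1+u/2$, and
$3\eps/14\le\chi\le\eps/4$.

If $\zeta>0$, then $c<k$. Keeping only $C_3$ in $\Sigma$ and using $n\ge k(1+\eps/9)$, we get
$\zeta\le\eps k^2(\frac1{12}-\frac\eps{54})<\frac14$.

If $\zeta<0$, then $c>k\ge k_0$. Replacing all $h_j,e_j$ by $1$, we get
\[
\Sigma\le n-k_0+(2^n/p-1)(k-k_0)\le n-k_0+\tfrac\eps3(k-k_0),
\]
since $2^n/p$ is convex in $\eps$. Hence $\zeta\ge\frac3{14}\eps k_0^2-n+k_0$, and the lower bound
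follows from \eqref{eq:k0}.

(iv) We have $\eps/2\le\delta\le0.8$ and $k\Pi\le0.9$. So the right side of \eqref{eq:theta} is at
least $0.1\eps-0.099\eps>0$. By \eqref{eq:theta}, the inequality $\vt\le1/2$ is equivalent to
$(1-\delta)(2\delta-1)\le k\Pi(1-2\zeta)$. As $\zeta\le1/4$, it suffices to show that
$k\Pi\ge2\delta-1$. This follows from \eqref{eq:nk} and $e_1=Q-\Pi\ge1-2\Pi$, which give
$\frac1k\ge\frac1n+\frac{\eps e_1}6\ge\frac{3+e_1}6\ge\frac{2-\Pi}3$.
\end{proof}

Put $\sigma=\Pi/k$. By (iv) and \eqref{eq:theta}, $k(2+\gamma)\ge3$. Together with the definition
of $\vt$, this gives
\begin{equation}\label{eq:sigma}
\sigma\le\frac{1-y}3,\qquad Q+\vt\Pi^2=1-(1+\vt)(2-k)\sigma<1 .
\end{equation}

\subsection{The series for $F$}
Write $F(z)=1+\eps z-w(z)$, where $w(z)=\sum_{j\ge1}w_jz^j$ is analytic for $|z|<1$. From
$1-w(x^2)=\eps x\coth(\eps\artanh x)$ we get the classical Riccati equation
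$2z(1-z)w_z+(1+z)w=(1-\eps^2)z+w^2$. Thus
\[
w_1=\frac{n\beps}3,\qquad (2j+3)w_{j+1}=(2j-1)w_j+\sum_{i=1}^jw_iw_{j+1-i}.
\]
So all $w_j$ are positive, $w_3\ge\frac37w_2$, and $w_{j+1}\ge\frac12w_j$ for $j\ge3$. Letting
$z\to1$ gives $\sum w_j=\beps$. Now $F_1=\eps-\sum w_jh_{j-1}$, and
\begin{equation}\label{eq:F0}
1\le F_0=1+\Pi^2\sum_{j\ge2}w_jh_{j-2}\le1+\frac{\beps-w_1}{(3-\eps)^2}\le1+\frac\beps{12}.
\end{equation}
Therefore
\begin{equation}\label{eq:Phi}
\Phi=\eps-\vt-w_1-\sum_{j\ge2}w_j\,(h_{j-1}+\vt\Pi^2h_{j-2}).
\end{equation}
By \eqref{eq:sigma}, each bracket lies between $0$ and $1$, so
$2\eps-1-\vt\le\Phi\le\eps-w_1-\vt$. Since $0<\vt\le1/2$, this proves the first sentence of
Lemma~\ref{lem:middle}.

\subsection{Stationary points}
Let $\eps\le3/4$, and consider a point where $\Phi=0$. The last inequality gives
\begin{equation}\label{eq:np}
1+\vt\le n-w_1=np/3 .
\end{equation}
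By \eqref{eq:der}, the ratios $\hat U/U$ and $\hat V/V$ have a common value $\rho$. Then
$(\rho-1)\tau S=a\psi(b)-b\psi(a)$. Since $F(z)=F_0(1+\vt z)$ at $z=a^2,b^2$, this and
\eqref{eq:sigma} give
\begin{equation}\label{eq:rho}
\rho-1=\frac{2\eps\sigma}{F_0\bigl(1-\vt(2-k)\sigma\bigr)},\qquad\text{so that}\qquad
\frac{2\eps\sigma}{F_0}\le\rho-1\le\frac35 .
\end{equation}
Put
\[
\kappa=\frac E2\Bigl(1-\frac1\rho\Bigr),\qquad
\eta=\frac E{2\tau^2}\Bigl(k\Bigl(1+\frac1\rho\Bigr)-p\Bigr).
\]
Equations \eqref{eq:dots} reduce to $\dot a=2(1-\kappa-\tau a)$ and $\dot b=-2(1-\kappa+\tau b)$.
Writing $f'=\dot f/(4\tau)$, we obtain
\begin{equation}\label{eq:primes}
k\Pi'=-(1-\kappa+k\Pi),\quad kQ'=2(1-\kappa)-kQ,\quad
k\gamma'=\frac\kappa\sigma+\zeta(1-\kappa),\quad k\Bigl(\frac2k\Bigr)'=\delta+\eta .
\end{equation}

\medskip
{\bf Step 1: $\Phi'\le-F_0\vt'$.}
We have $\Pi'<0$ and $kQ'\ge1+\frac1\rho-k\ge\frac{13}8-\frac{21}{13}>0$. Differentiating $G$ gives
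$h_j'=Q'H_{j-1}+|(\Pi^2)'|H_{j-2}\ge0$. So, by \eqref{eq:Phi} and $0<\vt\le1/2$,
\[
-\Phi'-F_0\vt'\ge|(\Pi^2)'|\sum_{i\ge0}\bigl(w_{i+3}H_i-\tfrac12w_{i+2}h_i\bigr).
\]
The term with $i=0$ is at least $-w_3/6$. The term with $i=1$ is at least $w_3Q/2\ge w_3/3$, and
the others are non-negative.

\medskip
{\bf Step 2: a bound for $\eta$.}
Write $N(x)=nx-\sum_{j\ge1}n_jx^{2j+1}$. Here $n_j>0$, $n_1=n\eps\beps/6$ and
$\sum n_j=n-2^\eps$. The coefficients of $K$ at even powers are positive. Hence
\[
\mathcal N:=\frac{N(a)+N(b)}{a+b}=n-\sum n_je_j\in[2^\eps,n],\qquad
\mathcal K:=\frac{K(a)-K(b)}{a^2-b^2}\ge\frac{n\eps}2 .
\]
Substitute $a=\hat a/\rho+\tau(1-1/\rho)$ and $b=\hat b/\rho-\tau(1-1/\rho)$ for the factor $x$ in
$M=N+xK$. Then \eqref{eq:k} becomes
$2\mathcal P=k(1+1/\rho)\mathcal N+2\tau^2(1-1/\rho)\mathcal K$. Since $dP/dx=pN$, we also have
$2\mathcal P=p\bigl(n-\sum n_jh_j/(j+1)\bigr)$. Comparing, we get
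\begin{equation}\label{eq:eta}
\eta=\frac{2pE}{k^2\mathcal N}\sum_{j\ge1}n_jf_j-\frac{2\kappa\mathcal K}{\mathcal N},\qquad
\text{where }\ f_j=\frac1y\Bigl(e_j-\frac{h_j}{j+1}\Bigr)=\frac{H_{j-1}+\Pi H_{j-2}}{j+1}.
\end{equation}
The last equality is the identity $(1-\Pi z)G_z-2\Pi G=y(1+\Pi z)G^2$. Thus $f_1=1/2$ and
$(j+1)f_j\le j(Q+\Pi/j)^{j-1}$. As $\gamma\ge1/4$ and $\Pi\le1/2$, the number $Q+\Pi/j$ is at most
$9/8$ for $j=2$, at most $25/24$ for $j=3$, and at most $1$ for $j\ge4$. So all $f_j\le1$, and
\[
\frac1{\eps\beps}\sum n_jf_j\le\frac{n-2^\eps}{\eps\beps}-\frac n{12}\le0.224 .
\]
Indeed, the first fraction on the right is the divided difference of $2^x$ at $0,1,\eps$. It is
convex in $\eps$, so it suffices to check the end values $\frac{11}{12}-\log2$ and
$2\log2-\frac76$.

Next, $k^2\mathcal N\ge2^\eps k_0^2=4\cdot2^\eps-4+2^{-\eps}$. This function has positive Taylor
coefficients, and its first five terms exceed $np^2/4$ by at least
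$\eps(0.079-0.05\eps-0.084\eps^2+0.048\eps^3)$. The cubic decreases on $[0,3/4]$ and is positive
at $3/4$. So $k^2\mathcal N\ge np^2/4$. As $\frac83\cdot0.224<0.6$, \eqref{eq:np} and
\eqref{eq:eta} give
\begin{equation}\label{eq:etabound}
(1+\vt)\eta\le0.6\,\eps\beps E-(1+\vt)\eps\kappa .
\end{equation}

\medskip
{\bf Step 3: $\vt'>0$.}
Differentiate $\gamma+\Pi=(1+\vt)Z$ and use \eqref{eq:primes} and \eqref{eq:theta}. The result is
\[
kZ\vt'=\kappa\Bigl(\frac1\sigma-\vt\Bigr)-\delta^2-(1+\vt)\eta+\zeta(1-\kappa+k\Pi).
\]
Put $g=1-\beps(1+\vt)$. By \eqref{eq:etabound} and Lemma~\ref{lem:est}(ii),(iii),
\begin{equation}\label{eq:last}
\frac{kZ\vt'}{\eps E}\ge\frac{\kappa(1+g\sigma)}{\eps E\sigma}-(0.8-0.16\eps)\eps-0.6\,\beps
-(0.11-0.08\eps)\frac{1+k\Pi}E .
\end{equation}

The first fraction on the right is at least $0.87-0.12\eps$. Indeed, \eqref{eq:np} gives
\[
g\ge\tfrac13(1-\eps+2\eps^2+\eps^3)\ge\tfrac13-\tfrac5{12}\eps+\eps^2>0,
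\]
and by \eqref{eq:rho} the fraction is at least $(1+g\sigma)/(F_0+2\eps\sigma)$. This is monotone in
$\sigma\in[0,1/3]$. By \eqref{eq:F0}, its end values are at least $12/13$ and
$(3+g)/(3.25+1.75\eps)$, and
\[
3+g-(0.87-0.12\eps)(3.25+1.75\eps)\ge0.5-1.55\eps+1.21\eps^2>0 .
\]

The last fraction in \eqref{eq:last} is at most $2.1$. By \eqref{eq:sigma} and
$k^2\le n^2/(1+2\eps v)$, it suffices to check that
$n^2\bigl(\frac{1-y}3+0.525y\bigr)\le1.1(1+2\eps v)$. This is linear in $y$. At $y=0$ it holds as
$n^2<3.3$. At $y=1$ it reads $60\eps+41\eps^2\le69$, which is true for $\eps\le3/4$.

So the right side of \eqref{eq:last} is at least
\[
0.039-0.152\eps+0.16\eps^2=0.16(\eps-0.475)^2+0.0029>0 .
\]
By Step 1, $\Phi'<0$. Hence $\ddot D<0$, and Lemma~\ref{lem:middle} is proved. \qed

\section{Proof of Lemma \ref{lem:ends}}\label{sec:ends}

In this section a prime denotes $d/d\eps$. Put $x=(4-2^{2-p})^{-1/p}$, so that
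$\Delta_p^{(0)}=4^{-1/p}/x$. Then $\Delta_p^{(0)}-\Delta_p^{(1)}$ has the sign of
$(1-x)/(2x)-\varsigma_p$, and so, by the equation for $\varsigma_p$, the sign of $P(x)-(2x)^p$. We
have
\[
(2x)^p-1=k_0^2x^2(2x)^\eps,\qquad P(x)-1=C_2x^2(1-\eps r),
\]
where
\[
r=\beps\sum_{i\ge1}r_ix^{2i},\qquad r_1=\frac1{12},\qquad
r_i=\frac{2(2-\eps)(3-\eps)\cdots(2i-1-\eps)}{(2i+2)!}\le\frac1{30\,i}\quad(i\ge2).
\]
So it suffices to show that
\[
\Gamma(\eps)=-\log2x+\frac1\eps\log\frac{C_2}{k_0^2}+\frac1\eps\log(1-\eps r)
\]
increases on $[0.3,\,0.75]$. We differentiate the three terms in turn.

First, $p^2(\log x)'=\log(4-2^{2-p})-p\log2/(2^p-1)$ is positive and increasing, and it is less
than $0.893$ at $p=11/4$. So $0<(\log x)'\le0.893/p^2<0.17$. The values at the two ends of the
interval show that $0.36<x^2<0.42$.

Second, the function $f(\eps)=\log(C_2/k_0^2)$ vanishes at $0$. Since
$\sinh^{-2}u\ge u^{-2}-\frac13$,
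\[
f''(\eps)=\frac{\log^22}{2\sinh^2(\frac n2\log2)}-\frac1{n^2}-\frac1{p^2}
\ge\frac1{(1+\eps)^2}-\frac1{(2+\eps)^2}-\frac{\log^22}6 .
\]
The right side is convex. We apply Jensen's inequality and use $1+\frac23\eps\le\frac6{11}p$ and
$2+\frac23\eps\ge\frac{10}{11}p$:
\[
\Bigl(\frac{f(\eps)}\eps\Bigr)'=\int_0^1uf''(u\eps)\,du
\ge\frac1{2p^2}\Bigl(\frac{121}{36}-\frac{121}{100}\Bigr)-\frac{\log^22}{12}
\ge\frac{1.075}{p^2}-0.0401 .
\]
Thus the first two terms of $\Gamma$ together have derivative at least
$0.182/p^2-0.0401>-0.017$.

Third, the $r_i$ do not increase with $\eps$, and $\sum ir_ix^{2i}\le1.3x^2/12$. Hence $r<0.04$ and
\[
-r'\ge(1-0.7\cdot0.34\cdot1.3)\,\frac{x^2}{12}>0.02 .
\]
The last term of $\Gamma$ equals $-\sum_{i\ge1}\eps^{i-1}r^i/i$, so its derivative is at least
$-r'-r^2>0.018$. Therefore $\Gamma'>0$. \qed

\end{document}
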